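\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dk}{\,\mathrm{d}\chi}

\begin{document}

\title{Punctured Cells and the Sheaf-Function Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
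The local Euler characteristic turns a constructible sheaf on a finite dimensional normed real vector space into a constructible function. Berkouk proved that a distance on constructible functions which makes this operation continuous for the convolution distance cannot separate two compactly supported functions with the same Euler integral. We give a short proof of this theorem, by writing the difference of the two functions as a signed sum of arbitrarily small cells, each with one point removed. The proof needs neither piecewise linear approximation nor flags of convex sets, and it does not use the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}

The convolution distance of Kashiwara and Schapira \cite{KS18} is the counterpart, for sheaves on a normed vector space, of the interleaving distance used in Topological Data Analysis (TDA). It is natural to look for numerical invariants of sheaves that vary continuously with it. A first candidate is the local Euler characteristic, which records the class of a constructible sheaf in the Grothendieck group \cite[Theorem 9.7.1]{KS90} and comes with a rich integral calculus \cite{Sch91,CGR12}.

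Berkouk showed that this candidate fails: a distance on constructible functions that is dominated by the convolution distance vanishes on any two compactly supported functions with equal Euler integrals \cite[Theorem 3.11]{Ber23}. His proof first treats piecewise linear (PL) functions. These are decomposed into convex polytopes, each polytope is shrunk to a point along a flag of convex sets, and the points are then brought together. The general case is deduced from the PL approximation theorem of \cite{KS18}, supplemented by a bound on the cohomological degrees of the approximating sheaves.

In this note we prove the same statement (Theorem \ref{th:main}) directly, from two observations. First, a function of integral zero is a signed sum of indicator functions of sets $X\setminus\{x\}$, where $X$ is compact, contractible and as small as we please. Second, the constant sheaf on such a set is close to zero, whatever the shape of $X$, because a small ball already contains all of $X$. Adding these sheaves to a lift of one function gives a nearby lift of the other.

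We keep from \cite{Ber23} the idea of taking direct sums of many sheaves close to zero, with shifts accounting for signs, and that of moving point masses along segments. Triangulations also underlie the approximation theorem of \cite{KS18}. The simplification comes from using pieces that are small in every direction, which makes convexity irrelevant, and from decomposing the difference of the two functions, which removes all intermediate comparisons.

Related results in dimension one are attributed in \cite{Ber23} to Biran, Cornea and Zhang; see \cite{BCZ} for their work on $K$-theory. More recently, Bauer, Br\"ustle and Scoccola \cite{BBS26} gave a short argument showing that additive invariants of persistence modules cannot separate modules at finite distance. They assume that both the invariant and the addition of its target are uniformly continuous, and neither hypothesis is available in Theorem \ref{th:main}.

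\section{Sheaves and Constructible Functions}

This section fixes notation and states the standard facts that we use. We fix a field $\kk$ and a finite dimensional real vector space $\V$ with an arbitrary norm $\|\cdot\|$. The closed ball of center $y$ and radius $r$ is written $B(y,r)$.

\subsection{Constructible functions}

A function $\varphi:\V\to\Z$ is \emph{constructible} if its level sets are subanalytic and form a locally finite family. These functions form a group $\CF(\V)$, and $\CF_c(\V)$ is the subgroup of those with compact support. The \emph{Euler integral} is a group morphism $\varphi\mapsto\int\varphi\dk$ from $\CF_c(\V)$ to $\Z$, which sends $1_X$ to $1$ whenever $X$ is compact, contractible and subanalytic \cite[Section 9.7]{KS90}.

Our only geometric input is the triangulation theorem.

\begin{theorem}[{\cite[Proposition 8.2.5]{KS90}}]\label{th:triangulation}
Given a locally finite partition of $\V$ into subanalytic sets, there are a locally finite simplicial complex $\Delta$ and a homeomorphism $|\Delta|\to\V$ such that the image of each open simplex is subanalytic and lies in one member of the partition.
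\end{theorem}

We write $\D^b(\kk_\V)$ for the bounded derived category of sheaves of $\kk$-vector spaces on $\V$, and $\D^b_{\R c}(\kk_\V)$ for its full subcategory of $\R$-constructible objects. The \emph{local Euler characteristic} of $F\in\D^b_{\R c}(\kk_\V)$ is the constructible function
\[
\chi(F)(x)=\sum_{j\in\Z}(-1)^j\dim\Ho^j(F)_x .
\]
For $S\subset\V$ locally closed, $\kk_S$ is the constant sheaf on $S$ extended by zero. If $S_1,\dots,S_m$ are bounded, locally closed and subanalytic, and $e_1,\dots,e_m\in\{0,1\}$, then
\begin{equation}\label{eq:lift}
\chi\Big(\bigoplus_{j=1}^m\kk_{S_j}[e_j]\Big)=\sum_{j=1}^m(-1)^{e_j}1_{S_j}.
\end{equation}
The direct sum on the left is constructible, compactly supported, and concentrated in degrees $-1$ and $0$. Since repetitions are allowed, any integer combination of the $1_{S_j}$ can be lifted in this way.

\subsection{Convolution distance}

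We follow \cite[Section 2]{KS18}. Let $s:\V\times\V\to\V$ be the addition, and put $F\star G=\Rr s_!(F\boxtimes G)$. For $r\geq0$, let $K_r=\kk_{B(0,r)}$. The restriction $K_r\to K_0$ induces a morphism
\[
c_r^F:K_r\star F\longrightarrow F,
\]
natural in $F\in\D^b(\kk_\V)$. Under the canonical isomorphism $K_r\star K_r\simeq K_{2r}$, one has
\begin{equation}\label{eq:composition}
c_r^F\circ(K_r\star c_r^F)=c_{2r}^F .
\end{equation}
Proper base change gives, for $y\in\V$,
\begin{equation}\label{eq:stalk}
(K_r\star F)_y\simeq\Rr\Gamma(B(y,r);F),
\end{equation}
and the stalk of $c_r^F$ at $y$ is the restriction to $F_y$.

\begin{definition}
Two objects $F,G\in\D^b(\kk_\V)$ are \emph{$r$-isomorphic} if there exist $f:K_r\star F\to G$ and $g:K_r\star G\to F$ with
\[
g\circ(K_r\star f)=c_{2r}^F,\qquad f\circ(K_r\star g)=c_{2r}^G .
\]
The \emph{convolution distance} $d_C(F,G)\in[0,+\infty]$ is the infimum of such $r\geq0$.
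\end{definition}

\section{Main result}

Let $\delta$ be a pseudo-extended metric on $\CF(\V)$, that is, a map from $\CF(\V)\times\CF(\V)$ to $[0,+\infty]$ satisfying the triangle inequality. A sequence $(F_n)$ in $\D^b(\kk_\V)$ is \emph{uniformly bounded} if the cohomology of all the $F_n$ is concentrated in one finite range of degrees.

\begin{definition}[\cite{Ber23}]\label{def:dominated}
We call $\delta$ \emph{$d_C$-dominated} if
\[
d_C(F,F_n)\longrightarrow0\quad\Longrightarrow\quad\delta(\chi(F),\chi(F_n))\longrightarrow0
\]
whenever $F$ and the $F_n$ are compactly supported objects of $\D^b_{\R c}(\kk_\V)$ and $(F_n)$ is uniformly bounded.
\end{definition}

Given $\varphi$ and $\psi$ with the same integral, we shall construct such sheaves with $\chi(F)=\varphi$ and $\chi(F_n)=\psi$ for \emph{every} $n$. Section \ref{sec:cells} decomposes $\psi-\varphi$ into small pieces, Section \ref{sec:distance} shows that the corresponding sheaves are negligible, and Section \ref{sec:conclusion} concludes.

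\subsection{Decomposition into punctured cells}\label{sec:cells}

\begin{definition}
Let $\varepsilon>0$. An \emph{$\varepsilon$-cell} is a compact contractible subanalytic subset of $\V$ of diameter at most $\varepsilon$. A \emph{punctured $\varepsilon$-cell} is a set $X\setminus\{x\}$, where $X$ is an $\varepsilon$-cell and $x\in X$.
\end{definition}

\begin{lemma}\label{lem:cells}
Let $\theta\in\CF_c(\V)$ and $\varepsilon>0$.
\begin{enumerate}
\item The function $\theta$ is a finite integer combination of indicator functions of $\varepsilon$-cells.
\item If $\int\theta\dk=0$, then $\theta$ is a finite integer combination of indicator functions of punctured $\varepsilon$-cells.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Partition $\V$ by a grid of half-open cubes of diameter at most $\varepsilon$, intersect the cubes with the level sets of $\theta$, and apply Theorem \ref{th:triangulation}. We identify each open simplex $\sigma$ with its image in $\V$. As $\sigma$ lies in a cube, its closure $\overline\sigma$ is an $\varepsilon$-cell. The function $\theta$ is constant on each $\sigma$, and nonzero on finitely many of them. Finally, $1_\sigma=1_{\overline\sigma}-\sum_\tau1_\tau$, where $\tau$ runs over the proper open faces of $\sigma$. By induction on dimension, each $1_\sigma$ is a combination of the required form.

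(2) Let $N$ be the group generated by the indicator functions of punctured $\varepsilon$-cells. If $\|p-q\|\leq\varepsilon$, the segment $[p,q]$ is an $\varepsilon$-cell, so
\[
1_{\{q\}}-1_{\{p\}}=1_{[p,q]\setminus\{p\}}-1_{[p,q]\setminus\{q\}}\in N .
\]
Subdividing $[0,x]$, we get $1_{\{x\}}-1_{\{0\}}\in N$ for all $x\in\V$. Hence, for any $\varepsilon$-cell $X$ and any $x\in X$,
\[
1_X-1_{\{0\}}=1_{X\setminus\{x\}}+\big(1_{\{x\}}-1_{\{0\}}\big)\in N .
\]
Write $\theta=\sum_ja_j1_{X_j}$ as in (1). Then $\sum_ja_j=\int\theta\dk=0$, and therefore $\theta=\sum_ja_j(1_{X_j}-1_{\{0\}})\in N$.
\end{proof}

\subsection{Convolution distance and punctured cells}\label{sec:distance}

\begin{lemma}\label{lem:negligible}
Let $Z$ be a finite direct sum of shifts of sheaves $\kk_S$, where each $S$ is a punctured $\varepsilon$-cell. Then $d_C(F,F\oplus Z)\leq\varepsilon/2$ for all $F\in\D^b(\kk_\V)$.
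\end{lemma}

\begin{proof}
Consider a summand $P=\kk_{X\setminus\{x\}}[e]$ of $Z$, and let $i:X\to\V$ be the closed embedding, so that $P\simeq i_*i^{-1}P$. Since $X$ is contractible, the exact sequence $0\to\kk_{X\setminus\{x\}}\to\kk_X\to\kk_{\{x\}}\to0$ gives $\Rr\Gamma(X;P)\simeq0$. For $y\in X$ we have $X\subset B(y,\varepsilon)$, so by \eqref{eq:stalk},
\[
(K_\varepsilon\star P)_y\simeq\Rr\Gamma(B(y,\varepsilon);P)\simeq\Rr\Gamma(X;P)\simeq0 .
\]
Thus $i^{-1}(K_\varepsilon\star P)\simeq0$, and by adjunction
\[
\Hom(K_\varepsilon\star P,P)\simeq\Hom\big(i^{-1}(K_\varepsilon\star P),i^{-1}P\big)=0 .
\]
In particular $c_\varepsilon^P=0$. By naturality, $c_\varepsilon^Z$ is the direct sum of the $c_\varepsilon^P$, so $c_\varepsilon^Z=0$.

Now put $r=\varepsilon/2$ and $G=F\oplus Z$, with inclusion $\iota:F\to G$ and projection $\pi:G\to F$. Set $f=\iota\circ c_r^F$ and $g=\pi\circ c_r^G$. Naturality and \eqref{eq:composition} give
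\begin{align*}
g\circ(K_r\star f)&=\pi\circ\iota\circ c_\varepsilon^F=c_\varepsilon^F,\\
f\circ(K_r\star g)&=\iota\circ\pi\circ c_\varepsilon^G=c_\varepsilon^F\oplus0=c_\varepsilon^G .
\end{align*}
Hence $F$ and $G$ are $r$-isomorphic.
\end{proof}

\begin{remark}
The vanishing of $c_\varepsilon^P$ is an instance of the criterion stated in \cite[Lemma 3.3]{Ber23}, which is argued there on stalks. We use adjunction because a morphism in the derived category can be zero on every stalk without being zero.
\end{remark}

\subsection{Proof of the theorem}\label{sec:conclusion}

\begin{theorem}[Berkouk]\label{th:main}
If $\delta$ is $d_C$-dominated, then $\delta(\varphi,\psi)=0$ for all $\varphi,\psi\in\CF_c(\V)$ with $\int\varphi\dk=\int\psi\dk$.
\end{theorem}

\begin{proof}
Lift $\varphi$ to a sheaf $F$ by Lemma \ref{lem:cells}(1) and \eqref{eq:lift}. For each $n\geq1$, Lemma \ref{lem:cells}(2) and \eqref{eq:lift} lift $\psi-\varphi$ to a finite direct sum $Z_n$ of shifted constant sheaves on punctured $\frac1n$-cells. Put $F_n=F\oplus Z_n$. The sheaves $F$ and $F_n$ are constructible, compactly supported, and concentrated in degrees $-1$ and $0$. Moreover,
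\[
\chi(F)=\varphi,\qquad\chi(F_n)=\psi,\qquad d_C(F,F_n)\leq\frac1{2n}\quad\text{(Lemma \ref{lem:negligible})}.
\]
By domination, the constant sequence $\delta(\chi(F),\chi(F_n))=\delta(\varphi,\psi)$ tends to $0$.
\end{proof}

\begin{remark}
For $\V=\R$, $\varphi=1_{\{0\}}$ and $\psi=1_{\{1\}}$, the construction reads
\[
F=\kk_{\{0\}},\qquad F_n=\kk_{\{0\}}\oplus\bigoplus_{j=1}^n\Big(\kk_{(\frac{j-1}n,\frac jn]}\oplus\kk_{[\frac{j-1}n,\frac jn)}[1]\Big).
\]
\end{remark}

\section{Consequences for Invariants}

The proof above uses no axiom of a metric, so it applies to invariants with values in any Hausdorff space.

\begin{corollary}\label{cor:invariants}
Let $T$ be a Hausdorff space and $\lambda:\CF_c(\V)\to T$ a map. Assume that $d_C(F,F_n)\to0$ implies $\lambda(\chi(F_n))\to\lambda(\chi(F))$, for all $F$ and $(F_n)$ as in Definition \ref{def:dominated}. Then $\lambda(\varphi)$ depends only on $\int\varphi\dk$.
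\end{corollary}

\begin{proof}
Suppose that $\int\varphi\dk=\int\psi\dk$, and take $F$ and $F_n$ from the proof of Theorem \ref{th:main}. The constant sequence $\lambda(\psi)$ converges to $\lambda(\varphi)$.
\end{proof}

This covers, for instance, a Radon transform followed by any smoothing or vectorization. The applications to persistence modules in \cite[Section 4]{Ber23} use only the statement of Theorem \ref{th:main}, and we do not repeat them.

\section{Discussion and further work}

The proof shows that every ball for $d_C$ around a lift of $\varphi$ contains a lift of every other function in $\CF_c(\V)$ with the same integral. Compactness of supports serves to make the decompositions of Lemma \ref{lem:cells} finite. It is conjectured in \cite[Section 5]{Ber23} that it can be replaced by constructibility up to infinity, in the sense of \cite{Sch23}. Taken literally, this fails already for $\V=\R$.

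Indeed, set $\delta(\varphi,\psi)=0$ if $\varphi$ and $\psi$ agree near $+\infty$, and $\delta(\varphi,\psi)=1$ otherwise. Let $F$ and $G$ be $r$-isomorphic and constructible up to infinity, so that their cohomology sheaves are constant near $+\infty$. By \eqref{eq:stalk}, for large $t$ the stalk of $c_{2r}^F$ at $t$ is an isomorphism onto $F_t$, and it factors through $(K_r\star G)_t\simeq G_t$. Hence $\dim\Ho^j(F)_t\leq\dim\Ho^j(G)_t$ for all $j$, with equality by symmetry, and $\delta(\chi(F),\chi(G))=0$. So $\delta$ is dominated in the extended sense. Yet it separates $1_{[0,+\infty)}$ from $1_{(-\infty,0]}$, which are mirror images and have the same Euler integral. An extension of Theorem \ref{th:main} to this setting must therefore involve invariants at infinity, and we leave their determination open.

\end{document}
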